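\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Setup}[Definition]{Setup}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Remarks}[Definition]{Remarks}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
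\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\title[Non-commutative simultaneous resolutions]{Non-commutative simultaneous resolutions of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after a suitable base change, every non-commutative crepant resolution (NCCR) of the total space of a smoothing of an isolated Gorenstein singularity induces an NCCR of the special fibre.
For surfaces, this characterises the rational double points in every characteristic.
The main tool is a rigidity theorem: on a threefold singularity, an automorphism of finite order that fixes the divisor classes and the crepant divisors fixes every NCCR.
As an application, we find threefold hypersurface singularities that have a semistable crepant resolution with rational exceptional divisors, but no NCCR.
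\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Non-commutative crepant resolutions}
The following notions are due to Van den Bergh \cite{vdBergh} and to Iyama and Wemyss \cite{IW}.

\begin{Definition}
Let $R$ be a complete, local, normal, and Gorenstein ring.
A nonzero reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is a maximal Cohen-Macaulay $R$-module.
If this ring also has global dimension $\dim R$, then it is a \emph{non-commutative crepant resolution} (NCCR) of $R$.
\end{Definition}

NCCRs are known to exist for, among others,
\begin{enumerate}
\item quotients by finite linearly reductive group schemes, by a theorem of Liedtke and Yasuda \cite{LY},
\item threefold singularities that have a crepant resolution with one-dimensional fibres, and anticanonical cones over del Pezzo surfaces \cite{vdBergh}, and
\item Gorenstein toric threefolds \cite{Broomhead}.
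\end{enumerate}
In dimension three, an NCCR produces a crepant resolution \cite{vdBergh}.
The converse fails: Dao \cite{Dao} showed that factorial isolated threefold hypersurface singularities have no NCCR, although some of them have crepant resolutions.
A basic problem is to understand which singularities have an NCCR and what else can obstruct its existence.

\subsection{Smoothings and base change}
A classical way to obtain crepant resolutions is to make a base change in a one-parameter family.
We ask whether this also produces NCCRs.

\begin{Setup}\label{Setup}
Let $k$ be an algebraically closed field.
Let $R$ be a complete, local, and Gorenstein $k$-algebra with residue field $k$ and of dimension $d\geq3$, and let $t$ be a nonzerodivisor in its maximal ideal.
We assume that $R$ is a \emph{smoothing} of
$$
 S\,:=\,R/tR,
$$
that is, $S$ has an isolated singularity and $R[1/t]$ is geometrically regular over $k((t))$.
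For a finite extension $k[[t]]\subseteq k[[s]]$ of degree $n$, we set
$$
 R'\,:=\,R\otimes_{k[[t]]}k[[s]].
$$
Thus $R'/sR'=S$.
\end{Setup}

\begin{Definition}
An NCCR $\Lambda$ of $R'$ is \emph{simultaneous} if $\Lambda/s\Lambda$ is an NCCR of $S$.
\end{Definition}

If $S$ is a rational double point, then the family has a simultaneous resolution after a base change, by Brieskorn and Artin \cite{Brieskorn, Artin74}, and this yields an NCCR of $R'$.
Other surface singularities have no crepant simultaneous resolution, but the total space $R'$ can still have a crepant resolution, now with exceptional divisors.
The standard instances are the semistable models of smoothings of cusps.
They are assembled from rational surfaces, much like the resolutions of toric threefolds, and so one might expect them to have NCCRs.

\subsection{NCCRs after base change}
Assume for a moment that $k$ has characteristic zero.
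Choose a projective log resolution $Y\to\Spec R$ of $\divisor(t)$ that is an isomorphism away from the closed point.
We let $\ell$ be the least common multiple of the multiplicities of the components of $\divisor(t)$ on $Y$.
Our main result is the following.

\begin{Theorem}\label{thm: main}
In Setup \ref{Setup}, assume that one of the following holds:
\begin{enumerate}
\item $d\geq4$ and $n\geq2$.
\item $d=3$ and the extension $k((t))\subseteq k((s))$ is inseparable.
\item $d=3$, the characteristic of $k$ is zero, and $n>\ell$.
\end{enumerate}
Then every NCCR of $R'$ is simultaneous.
In particular, if $R'$ has an NCCR, then so does $S$.
\end{Theorem}

Cases (1) and (2) are proved in Section \ref{sec: derivations} by a short argument with derivations.
That argument does not apply in case (3), which occupies Sections \ref{sec: automorphisms} and \ref{sec: deck}.
For surfaces, we obtain a converse to the theorem of Brieskorn and Artin.

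\begin{Theorem}\label{thm: surfaces}
In Setup \ref{Setup}, let $d=3$ and let the characteristic be arbitrary.
The following are equivalent:
\begin{enumerate}
\item $S$ is a rational double point.
\item There is a finite extension of $k[[t]]$ such that $R'$ has an NCCR for every finite extension $k[[s]]$ containing it.
\item $R'$ has an NCCR for one extension as in case (2) or (3) of Theorem \ref{thm: main}.
\end{enumerate}
\end{Theorem}

Enomoto \cite{Enomoto} proved that a modifying module gives an NCCR if its reduction modulo a regular element does, and Theorem \ref{thm: main} goes in the opposite direction.
Rennemo, Segal, and Van den Bergh \cite{RSV} showed that, in characteristic zero, NCCRs restrict to general fibres.
Here the fibre is the special one.

\subsection{Automorphisms and dimension three}
A \emph{crepant divisor} over a Gorenstein ring is an exceptional divisor of discrepancy zero, regarded as a valuation.
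In Section \ref{sec: automorphisms}, we prove the following rigidity theorem.

\begin{Theorem}\label{thm: rigidity}
Let $k$ be algebraically closed of characteristic zero.
Let $R$ be a complete, local, and Gorenstein $k$-algebra with residue field $k$, of dimension three, and with an isolated singularity.
Assume that $R$ has an NCCR.
Let $g$ be a $k$-automorphism of $R$ of finite order such that
\begin{enumerate}
\item $g$ acts trivially on $\Cl(R)\otimes\QQ$, and
\item $g$ fixes every crepant divisor over $R$.
\end{enumerate}
Then $g^*N\cong N$ for every modifying $R$-module $N$.
\end{Theorem}

The automorphism need not belong to a connected group, so this does not follow from the absence of deformations of $N$.
We compare instead the t-structures defined by a tilting bundle and by its pull-back.
The comparison adapts a uniqueness argument for stability conditions due to Fu, Li, and Zhao \cite{FLZ}.
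For a related invariance statement on fourfolds, see the proof of \cite[Proposition 1.5]{HS} by Hu and Schimpf.

\subsection{Examples}
In Section \ref{sec: examples}, we apply these results to smoothings of a cusp.

\begin{Theorem}\label{thm: cusp}
Let $k$ be algebraically closed of characteristic $p\neq2$ and set
$$
 R_n\,:=\,k[[x,y,z,s]]/(xyz+x^4+y^4+z^4-s^{4n}).
$$
\begin{enumerate}
\item For every $n\geq1$, the ring $R_n$ has a projective crepant resolution on which $\divisor(s)$ is reduced with simple normal crossings and all exceptional divisors are rational.
\item If $p=0$ and $n\geq2$, or if $p>0$ and $p$ divides $n$, then $R_n$ has no NCCR.
\end{enumerate}
\end{Theorem}

Over $\CC$, these rings are not $\QQ$-factorial, so Dao's obstruction does not apply to them.

Our results leave two cases open for $d=3$: separable extensions in positive characteristic, and degrees $n\leq\ell$ in characteristic zero.
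Some bound on $n$ is necessary, see Remarks \ref{rem: sharp}.

\section{Derivations}\label{sec: derivations}

In this section, we work in Setup \ref{Setup}, in arbitrary characteristic.
We show that an NCCR of $R'$ is simultaneous as soon as it has a derivation transverse to the special fibre, and we give three sources of such derivations.

\subsection{Reduction to the special fibre}
The ring $R'$ is complete, local, and Gorenstein, because it is finite over $R$ and $R'/sR'=S$.
Let $\mm$ be its maximal ideal and let $U:=\Spec R'\setminus\{\mm\}$.
Then $U$ is regular: along $s=0$ because $S$ has an isolated singularity, and elsewhere by geometric regularity.
In particular, $R'$ and $S$ are normal.

Let $M$ be a modifying $R'$-module and set $\Lambda:=\End_{R'}(M)$.
A reflexive module over a regular local ring is free if its endomorphism ring is free \cite[Theorem 4.4]{AG}.
Hence $M$ restricts to a vector bundle $\calM$ on $U$.
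Since $M$ has depth at least two, the $S$-module $M/sM$ is torsion-free.
We let $\overline M$ be its reflexive hull.

\begin{Lemma}\label{lem: reduction}
The natural map $\Lambda/s\Lambda\to\End_S(\overline M)$ is an isomorphism.
\end{Lemma}

\begin{proof}
The source is maximal Cohen-Macaulay over $S$, so both sides are reflexive.
The map is an isomorphism away from the closed point, which has codimension at least two.
\end{proof}

A \emph{transverse derivation} of $\Lambda$ is an additive map $\delta:\Lambda\to\Lambda/s\Lambda$ with
$$
 \delta(ab)=\delta(a)b+a\delta(b)\qquad\text{and}\qquad\delta(s)=1.
$$
The next proof is a version of Nagata's argument for regular local rings \cite[\S27]{Nagata}.

\begin{Proposition}\label{prop: transverse}
If $\Lambda$ is an NCCR and has a transverse derivation, then it is simultaneous.
\end{Proposition}

\begin{proof}
Set $A:=\Lambda/s\Lambda$ and let $L$ be a finitely generated right $A$-module.
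Choose an exact sequence of $\Lambda$-modules
$$
 0\,\to\,\Omega\,\to\,F\,\to\,L\,\to\,0
$$
with $F$ finite and free, and let $\pi:F/Fs\to L$ be the induced map.
As $s$ is a nonzerodivisor on $\Lambda$ and on $\Omega$, we have
$$
 \pd_A(\Omega/\Omega s)\,\leq\,\pd_\Lambda\Omega\,\leq\,d-1.
$$
Multiplication by $s$ maps $F$ into $\Omega$ and induces an $A$-linear map $\iota:L\to\Omega/\Omega s$.

Applying $\delta$ to each coordinate gives a map $\delta:F\to F/Fs$.
Set $\rho(w):=\pi(\delta w)$ for $w\in\Omega$.
For $a\in\Lambda$, we have $\delta(wa)=\delta(w)a+w\delta(a)$, and $\pi$ kills the second term.
Thus $\rho:\Omega\to L$ is $\Lambda$-linear and factors through $\Omega/\Omega s$.
For $f\in F$, the equation $\delta(s)=1$ gives $\rho(fs)=\pi(f)$.
Hence $\rho$ is a retraction of $\iota$, and $\pd_AL\leq d-1$.

So $A$ has global dimension at most $d-1$.
By Lemma \ref{lem: reduction}, it is a Cohen-Macaulay endomorphism ring over the Gorenstein ring $S$.
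It is therefore an NCCR \cite[Lemma 2.23]{IW}.
\end{proof}

\subsection{Existence of transverse derivations}

\begin{Proposition}\label{prop: existence}
The ring $\Lambda$ has a transverse derivation in each of the following cases:
\begin{enumerate}
\item $d\geq4$ and $n\geq2$.
\item The extension $k((t))\subseteq k((s))$ is inseparable.
\item There is an $R$-automorphism $g$ of $R'$ with $g(s)=\zeta s$ for some $1\neq\zeta\in k^\times$, and $g^*M\cong M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In case (1), we have $t\in s^2k[[s]]$.
Hence $d/ds$ induces an $R$-linear derivation $\partial:R'\to B:=S$.
In case (2), we have $k[[t]]\subseteq k[[s^p]]$, where $p$ is the characteristic.
Hence $d/ds$ induces an $R$-linear derivation $\partial:R'\to B:=R'$.
In both cases, $\partial(s)=1$ and $\Lambda\otimes B$ has depth at least three.

Consider additive maps $\nabla:\calM\to\calM\otimes B$ on $U$ with
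$$
 \nabla(rx)\,=\,r\nabla(x)+x\otimes\partial(r).
$$
They exist locally and form a torsor under the sheaf associated to $\Lambda\otimes B$.
Since
$$
 H^1(U,\Lambda\otimes B)\,=\,H^2_\mm(\Lambda\otimes B)\,=\,0,
$$
there is a global one.
For $a\in\Lambda$, the commutator $\nabla\circ a-a\circ\nabla$ is $\OO_U$-linear, so it lies in $H^0(U,\Lambda\otimes B)=\Lambda\otimes B$.
Reducing it modulo $s$ defines a transverse derivation.

In case (3), choose a $g$-semilinear bijection $\varphi:M\to M$.
As $g$ induces the identity of $S$, the map $\varphi$ induces an $S$-linear automorphism of $\overline M$.
By Lemma \ref{lem: reduction}, this lifts to an element $u\in\Lambda$, which is a unit because $s$ lies in the Jacobson radical.
Replacing $\varphi$ by $u^{-1}\varphi$, we may assume that $\varphi$ induces the identity of $\overline M$.
Then $\gamma(a):=\varphi a\varphi^{-1}$ is an automorphism of $\Lambda$ that is the identity modulo $s$ and sends $s$ to $\zeta s$.
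Therefore
$$
 \delta(a)\,:=\,\frac{\gamma(a)-a}{(\zeta-1)s}\ \bmod s
$$
is a transverse derivation.
\end{proof}

Propositions \ref{prop: transverse} and \ref{prop: existence} prove cases (1) and (2) of Theorem \ref{thm: main}.

\section{Automorphisms and tilting bundles}\label{sec: automorphisms}

In this section, $k$ and $R$ are as in Theorem \ref{thm: rigidity}, and we prove that theorem.
We first treat the NCCRs that come from globally generated tilting bundles, and then deduce the general case.

\subsection{Tilting bundles}
A \emph{tilting bundle} on a regular scheme $X$ is a vector bundle that has no higher self-extensions and generates $D^b(\mathrm{coh}\,X)$.
We use the following results of Iyama and Wemyss and of Van den Bergh.

\begin{Theorem}\label{thm: known}
There is a reflexive module $M$ that gives an NCCR $\Lambda$ of $R$ and has $R$ as a direct summand.
For every such $M$, the following hold.
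\begin{enumerate}
\item There are a projective crepant resolution $X\to\Spec R$ and a globally generated tilting bundle $T$ on $X$, with $\OO_X$ as a direct summand, such that $H^0(X,T)=M$ and $\End_X(T)=\Lambda$.
\item If $N$ is modifying, then the $\Lambda$-module $\Hom_R(M,N)$ has projective dimension at most one and no self-extensions.
\end{enumerate}
\end{Theorem}

\begin{proof}
The existence of $M$ is \cite[Corollary 5.9]{IW}, and (2) is contained in \cite[Theorem 4.17]{IW}.

For (1), the ring $R$ and the module $M$ descend to a $k$-algebra of finite type, by \cite[Theorem 3.8]{Artin69} and \cite[Th\'eor\`eme 3]{Elkik}, because the singularity is isolated.
Write $M=R\oplus M'$.
Consider the $\Lambda$-modules of dimension vector $(1,\operatorname{rank}M')$ that are generated by their component of dimension one.
These are the stable modules for a generic stability parameter.
By \cite[Theorem 6.3.1]{vdBergh}, the main component of their moduli space is a projective crepant resolution and the universal module $T$ is a tilting bundle with endomorphism ring $\Lambda$.
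We normalise $T$ so that its rank one component is trivial.
Then $H^0(X,T)=M$, and stability says that $M\otimes\OO_X\to T$ is surjective.
Finally, we base change to $R$.
\end{proof}

For quotient singularities, this moduli space is the $G$-Hilbert scheme, which Liedtke and Yasuda identify with a high F-blowup in positive characteristic \cite[Theorem 4.3]{LY}.

We fix $M$, $X$, and $T$ as in the theorem.
Let $\calD\subseteq D^b(\mathrm{coh}\,X)$ consist of the complexes supported on the fibre over the closed point.
For a vector bundle $V$ and $F\in\calD$, we set
$$
 \chi(V,F)\,:=\,\sum_i(-1)^i\dim_k\Ext^i_X(V,F).
$$
The functor $\RHom_X(T,-)$ identifies $\calD$ with the category of bounded complexes of $\Lambda$-modules with cohomology of finite length.
This defines a bounded t-structure on $\calD$.
The function $\chi(T,-)$ is positive on the nonzero objects of its heart.

Let $T_1,\dots,T_r$ be the indecomposable summands of $T$, up to isomorphism.
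Their classes form a basis of $K_0(X)$, and the simple objects $L_1,\dots,L_r$ of the heart satisfy
\begin{equation}\label{eq: dual}
 \chi(T_i,L_j)\,=\,\delta_{ij}.
\end{equation}

\begin{Lemma}\label{lem: pic}
A line bundle on $X$ that has degree zero on all curves over the closed point is trivial.
\end{Lemma}

\begin{proof}
Such a line bundle $L$ satisfies $\chi(L,F)=\chi(\OO_X,F)$ for all $F\in\calD$, by \cite[Chapter II, \S2]{Kleiman}.
By \eqref{eq: dual}, we get $[L]=[\OO_X]$ in $K_0(X)$, and we take determinants.
\end{proof}

The next statement is the key step.

\begin{Proposition}\label{prop: unique}
Let $T'$ be another tilting bundle on $X$.
Assume that
\begin{enumerate}
\item $\Ext^i_X(T,T')=0=\Ext^i_X(T',T)$ for all $i\geq2$, and
\item $\chi(T,F)=\chi(T',F)$ for all $F\in\calD$.
\end{enumerate}
Then $\add T=\add T'$.
\end{Proposition}

\begin{proof}
We write $(\calD^{\leq0},\calD^{\geq0})$ and $\calA$ for the t-structure and the heart defined by $T$, and we add primes for those defined by $T'$.
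An object of $\calD^{\leq0}$ is represented by a bounded complex with terms in $\add T$ in degrees $\leq0$, and similarly for $T'$.
Thus (1) gives
$$
 \calD^{\leq0}\subseteq\calD'^{\leq1}\qquad\text{and}\qquad\calD'^{\leq0}\subseteq\calD^{\leq1}.
$$
Taking right orthogonals in the first inclusion and shifting, we obtain $\calD'^{\geq1}\subseteq\calD^{\geq0}$.

Let $F\in\calA$.
Since $F\in\calD'^{\leq1}$, there is an exact triangle
$$
 F'\,\to\,F\,\to\,C\,\to\,F'[1]
$$
with $F'\in\calD'^{\leq0}$ and $C\in\calA'[-1]$.
Both $F$ and $F'[1]$ lie in $\calD^{\leq0}$, and hence so does $C$.
We also have $C\in\calD'^{\geq1}\subseteq\calD^{\geq0}$.
Therefore $C$ lies in $\calA\cap\calA'[-1]$, and (2) gives
$$
 0\,\leq\,\chi(T,C)\,=\,\chi(T',C)\,\leq\,0.
$$
It follows that $C=0$.
This proves $\calD^{\leq0}\subseteq\calD'^{\leq0}$, and by symmetry the two t-structures coincide.

In particular, $\Ext^i_X(T',L_j)=0$ for all $j$ and all $i\neq0$.
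So the minimal complex of projective $\Lambda$-modules that represents $T'$ is concentrated in degree zero, which means $T'\in\add T$.
The other inclusion follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm: rigidity}}
We proceed in three steps.

\smallskip
\noindent\emph{Step 1: $g$ is an automorphism of $X$ and acts trivially on $\Pic(X)\otimes\QQ$.}

The exceptional divisors of $X$ are crepant, so $g$ fixes each of them.
Hence the birational self-map of $X$ defined by $g$ is an isomorphism in codimension one, and $g$ acts on $\Cl(X)=\Pic(X)$.
After tensoring with $\QQ$, it acts trivially on the span of the exceptional divisors, and on the quotient $\Cl(R)\otimes\QQ$ by this span.
As $g$ has finite order, it acts trivially on $\Pic(X)\otimes\QQ$.
In particular, it fixes the class of an ample divisor $H$.
It thus induces an automorphism of $X=\Proj\bigoplus_jH^0(X,jH)$.

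\smallskip
\noindent\emph{Step 2: $g$ fixes every object of $\add M$ up to isomorphism.}

We claim that every vector bundle $V$ on $X$ satisfies
\begin{equation}\label{eq: chi}
 \chi(g^*V,F)\,=\,\chi(V,F)\qquad\text{for all }F\in\calD.
\end{equation}
It suffices to check this for $F=\OO_Z$, where $Z$ is an integral subvariety of the fibre over the closed point.
For a point, it is clear.
For a curve, it follows from Riemann-Roch, because $\det g^*V$ and $\det V$ are $\QQ$-linearly equivalent.
A surface $Z$ is an exceptional divisor, so $g$ restricts to an automorphism of $Z$, and the claim holds again.

The fibres of $X\to\Spec R$ have dimension at most two.
Hence $H^i(X,-)$ vanishes on coherent sheaves for $i\geq3$ and is right exact for $i=2$.
As $g^*T$ is globally generated, $\Ext^2_X(T,g^*T)$ is a quotient of a sum of copies of $\Ext^2_X(T,\OO_X)$.
This group is zero, since $\OO_X$ is a summand of $T$.
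In the same way, $\Ext^2_X(g^*T,T)=0$.

Proposition \ref{prop: unique} now gives $\add g^*T=\add T$.
By \eqref{eq: dual} and \eqref{eq: chi}, we have $g^*T_i\cong T_i$ for each $i$.
Taking global sections completes this step.

\smallskip
\noindent\emph{Step 3: the general case.}

Let $N$ be modifying.
By Theorem \ref{thm: known}.(2), there is a map $f:M_1\to M_0$ in $\add M$ such that $\Hom_R(M,f)$ is a projective resolution of $\Hom_R(M,N)$.
Since $R$ is a summand of $M$, we have $N\cong\coker f$.
Set
$$
 E:=\End_R(M_0)\times\End_R(M_1)\qquad\text{and}\qquad P:=\Hom_R(M_1,M_0).
$$
The absence of self-extensions says that the map
$$
 \tau_f\,:\,E\to P,\qquad(a,b)\mapsto af-fb
$$
is surjective.
By Step 2, we have $g^*N\cong\coker f'$ for some $f'\in P$ such that $\tau_{f'}$ is surjective, too.

Let $\mm$ be the maximal ideal of $R$.
The algebraic group $(E/\mm E)^\times$ acts on the affine space $P/\mm P$, and the orbits of $f$ and $f'$ are open.
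They therefore coincide, and we may assume that $f'\equiv f\bmod\mm P$.
If $f'\equiv f\bmod\mm^jP$ with $j\geq1$, then $f'-f=af-fb$ for some $(a,b)\in\mm^jE$.
This gives
$$
 (1+a)f(1+b)^{-1}\,\equiv\,f'\ \bmod\mm^{2j}P.
$$
Iterating and using completeness, we find that $f$ and $f'$ lie in the same $E^\times$-orbit.
Hence $g^*N\cong N$.\qed

\section{Deck transformations}\label{sec: deck}

In this section, we show that a suitable deck transformation of a base change satisfies the hypotheses of Theorem \ref{thm: rigidity}.
We then finish the proofs of Theorems \ref{thm: main} and \ref{thm: surfaces}.

\subsection{Divisor classes and crepant divisors}
We work in case (3) of Theorem \ref{thm: main} and assume that $R'$ has an NCCR.
After changing the coordinate $s$, we have $t=s^n$.
The fraction field $K'$ of $R'$ is a Galois extension of the fraction field $K$ of $R$, with group $\bmu_n$.
Let $\zeta$ be a primitive $n$-th root of unity and define $g$ by
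$$
 g(s)\,=\,\zeta^\ell s.
$$
Since $n>\ell$, we have $g\neq1$.
On the log resolution $Y$, we write $\divisor(t)=\sum_jm_jE_j$ and set $\Delta:=\sum_jE_j$.
All exceptional divisors of $Y$ are among the $E_j$.
Let $X\to\Spec R'$ be a crepant resolution as in Theorem \ref{thm: known}.

\begin{Proposition}\label{prop: classes}
The automorphism $g$ acts trivially on $\Cl(R')\otimes\QQ$.
\end{Proposition}

\begin{proof}
Let $Y'$ be the normalisation of $Y$ in $K'$.
By Abhyankar's lemma, it has abelian quotient singularities, so it is $\QQ$-factorial.
The inertia group of a prime divisor over $E_j$ has order $n/\gcd(n,m_j)$.
It contains $g$, because $m_j$ divides $\ell$.
Thus $g$ is the identity on the reduced special fibre of $Y'$.

Let $c\in\Cl(R')$ and represent it by a divisor $D$ on $Y'$.
Then $D':=D-g^*D$ has degree zero on every curve over the closed point.
Let $W$ be the normalised graph of $Y'\dashrightarrow X$, with projections $\alpha:W\to Y'$ and $\beta:W\to X$.
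Both are isomorphisms away from the closed point of $\Spec R'$.
Set $D_X:=\beta_*\alpha^*D'$.
The negativity lemma gives $\beta^*D_X=\alpha^*D'$, so $D_X$ has degree zero on every curve over the closed point.
By Lemma \ref{lem: pic}, its class vanishes in $\Pic(X)\otimes\QQ$.
The image of this class in $\Cl(R')\otimes\QQ$ is $c-g^*c$.
\end{proof}

\begin{Proposition}\label{prop: divisors}
The automorphism $g$ fixes every crepant divisor over $R'$.
\end{Proposition}

\begin{proof}
For a divisor $F$ over $R$, let $a(F)$ be its log discrepancy with respect to the pair $(\Spec R,\divisor(t))$.
This is an integer.
Let $F'$ be a divisor over $R'$ that lies above $F$, with ramification index $e$.
The canonical divisor of $R'$ is the pull-back of $K_R+(1-\frac1n)\divisor(t)$.
By the Hurwitz formula \cite[2.42]{Kollar}, the log discrepancy of $F'$ with respect to $R'$ equals
\begin{equation}\label{eq: hurwitz}
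 e\Big(a(F)+\frac{\ord_F(t)}{n}\Big)\,=\,e\cdot a(F)+\ord_{F'}(s).
\end{equation}
This number is positive, since $R'$ has a crepant resolution.
As $m_j\leq\ell<n$, it follows that $a(E_j)\geq0$ for all $j$.
For every $F$, we have
$$
 a(F)\,=\,A_{(Y,\Delta)}(F)+\sum_ja(E_j)\ord_F(E_j),
$$
where $A_{(Y,\Delta)}$ denotes the log discrepancy.
All terms on the right are non-negative.

Now let $F'$ be crepant.
Then \eqref{eq: hurwitz} equals $1$.
The centre of $F'$ is the closed point, so $\ord_{F'}(s)\geq1$.
We conclude that $a(F)=0$ and hence $A_{(Y,\Delta)}(F)=0$.
This means that $\ord_F$ is a monomial valuation at the generic point $\eta$ of a stratum of $\Delta$, see \cite[Section 5]{JM}.
Say that this stratum is a component of $E_1\cap\dots\cap E_c$, where $c\geq1$.
The graded ring of $\OO_{Y,\eta}$ with respect to $\ord_F$ is a polynomial ring $k(\eta)[X_1,\dots,X_c]$.
The initial form of $t$ is $uX_1^{m_1}\cdots X_c^{m_c}$ for some $u\in k(\eta)^\times$.

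Let $h$ be the index in $\bmu_n$ of the decomposition group of $F'$.
The decomposition field is $K(s^{n/h})$, and it has the same value group and residue field as $K$.
Hence the initial form of $t$ is an $h$-th power in $k(\eta)(X_1,\dots,X_c)$.
It follows that $h$ divides $m_1$, and therefore $\ell$.
So $g$ lies in the decomposition group.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Only case (3) remains.
Let $M$ give an NCCR of $R'$.
By Propositions \ref{prop: classes} and \ref{prop: divisors}, Theorem \ref{thm: rigidity} applies to $R'$ and $g$.
Thus $g^*M\cong M$.
Proposition \ref{prop: existence}.(3) provides a transverse derivation, and Proposition \ref{prop: transverse} shows that the NCCR is simultaneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: surfaces}]
$(1)\Rightarrow(2):$
By \cite{Artin74}, the family has a simultaneous resolution after a finite extension, and then also after every further one.
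Its total space is a small resolution of $\Spec R'$.
It is projective, because $R'$ is complete and the fibres have dimension at most one.
By \cite[Theorem 5.1]{vdBergh}, the ring $R'$ has an NCCR.

$(2)\Rightarrow(3):$
Every finite extension is contained in one as in case (2) or (3) of Theorem \ref{thm: main}.

$(3)\Rightarrow(1):$
By Theorem \ref{thm: main}, the ring $S$ has an NCCR $\End_S(\overline M)$.
Let $L$ be a reflexive $S$-module.
Since $\dim S=2$, the module $\Hom_S(\overline M,L)$ is maximal Cohen-Macaulay.
It is therefore projective over $\End_S(\overline M)$, by \cite[Proposition 2.17]{IW}, and so $L\in\add\overline M$.
Thus $S$ is Gorenstein of finite Cohen-Macaulay type.
Such a ring is a simple hypersurface singularity \cite{Herzog, BGS, GK}, which in dimension two means a rational double point.
\end{proof}

\section{Examples}\label{sec: examples}

We now prove Theorem \ref{thm: cusp} and discuss the hypotheses of Theorem \ref{thm: main}.

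\subsection{Smoothings of a cusp}
Let $k$ have characteristic $p\neq2$ and set
$$
 R\,:=\,k[[x,y,z,t]]/(xyz+x^4+y^4+z^4-t^4).
$$
Then $S=R/tR$ is the cusp $T_{4,4,4}$, and $R_n$ is the base change of $R$ along $t=s^n$.

\begin{Lemma}\label{lem: model}
The ring $R$ is a smoothing of $S$.
It has a projective crepant resolution $Y$ on which $\divisor(t)$ is reduced with simple normal crossings.
The exceptional divisors of $Y$ are rational, and the double curves of $\divisor(t)$ are isomorphic to $\PP^1$.
\end{Lemma}

\begin{proof}
Blow up the closed point.
This is crepant, because the multiplicity is three.
The exceptional divisor is the union of the three planes $xyz=0$ in $\PP^3$.
Near $(0:0:0:1)$, the blow-up is smooth, and $t$ is a unit times the product of three local coordinates.

By symmetry, it remains to consider the chart with $y=xy_1$, $z=xz_1$, and $t=xt_1$.
There the equation is
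$$
 y_1z_1+xu\,=\,0,\qquad\text{where}\qquad u:=1+y_1^4+z_1^4-t_1^4.
$$
Along $x=0$, there are three cases.
\begin{enumerate}
\item If $(y_1,z_1)\neq(0,0)$, then the blow-up is smooth, and $x,t_1$ are part of a system of local coordinates up to translating $t_1$.
\item If $y_1=z_1=0$ and $u\neq0$, then it is smooth, and $t$ is a unit times $y_1z_1t_1$.
\item If $y_1=z_1=u=0$, then $t_1^4=1$. The point is a node, at which $\divisor(t)$ is the union of two of the planes.
\end{enumerate}
There are twelve nodes in total.
Blowing up one plane, and then the strict transform of a second one, gives a projective small resolution $Y$ of all of them.
Over a node, $t$ is locally a unit times one coordinate or a product of two.

Thus $Y$ is regular and $\divisor(t)$ is reduced with simple normal crossings.
This holds along the fibre over the closed point, and hence everywhere by properness.
The local equations also show that $S$ has an isolated singularity and that the generic fibre is geometrically regular.
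The exceptional divisors are blow-ups of planes, and the double curves are strict transforms of lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cusp}]
The base change of $Y$ along $t=s^n$ is crepant over $\Spec R_n$.
It is toroidal, with local equations $s^n=x_1\cdots x_c$ for $c\leq3$.
Subdivide each edge of the dual complex into $n$ edges and each triangle into $n^2$ triangles.
This gives a projective crepant resolution whose special fibre is reduced with simple normal crossings \cite{KKMS, Friedman}.
The new components are toric or are birationally ruled over the double curves, so they are rational.
This proves (1).

If $p=0$, then Lemma \ref{lem: model} allows us to take $\ell=1$.
If $p>0$ divides $n$, then the extension is inseparable.
The singularity $S$ has multiplicity three and is not a rational double point.
Hence (2) follows from Theorem \ref{thm: surfaces}.
\end{proof}

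\begin{Remark}
In the cases of Theorem \ref{thm: cusp}.(2), no projective crepant resolution of $R_n$ has a tilting bundle, since its endomorphism ring would be an NCCR \cite[Proposition A.2]{TU}.

Let $k=\CC$.
The three exceptional divisors of $Y$ have total Picard number $3+12$, and their three common curves impose independent conditions.
As $R$ has rational singularities, $\Pic(Y)$ has rank $12$ and $\Cl(R)$ has rank $9$.
Pull-back along a finite map is injective on class groups up to torsion, so none of the rings $R_n$ is $\QQ$-factorial.
\end{Remark}

\subsection{The hypotheses}

\begin{Remarks}\label{rem: sharp}
\mbox{}
\begin{enumerate}
\item The bound in case (3) of Theorem \ref{thm: main} cannot be weakened to $n\geq\ell$.
Take $R=k[[x,y,z]]$ and $t=x^3+y^3+z^3$, so that $\ell=3$.
For $n=3$, the ring $R'$ is the cone over a smooth cubic surface and has an NCCR \cite[Section 7]{vdBergh}.
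The special fibre is a simple elliptic singularity and has none.
\item The special fibre must have an isolated singularity.
For every $n$ and in every characteristic, $xyz=s^n$ is a quotient of affine three-space by the linearly reductive group scheme $\bmu_n\times\bmu_n$.
It therefore has an NCCR by \cite[Theorem 1.7]{LY}.
Adding $x^4+y^4+z^4$ to the equation $xyz=s^{4n}$ thus preserves the existence of a crepant resolution, but in the cases of Theorem \ref{thm: cusp}.(2) it destroys the existence of an NCCR.
\end{enumerate}
\end{Remarks}

\end{document}
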